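\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\ing}{in}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fR}{\mathfrak{R}}

\title{Enlarging vertex-flames by finite rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    In a vertex-flame, the ingoing edges of any vertex other than the root are the last edges of a system of internally disjoint paths from the root.
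    Extending results of Lov\'asz, Calvillo-Vives and Jo\'o, it was proved by Erde, Gollin and Jo\'o that each vertex-flame in a countable rooted digraph lies in a large one, that is, in one which retains an Erd\H{o}s-Menger path-system for every vertex.
    We give a short proof of their theorem.
    It rests on the fact that an edge which some fan cannot avoid by changing finitely many of its paths can be added to any coverable set of edges with the same head.
    Neither incompressibility nor any structure theory of Erd\H{o}s-Menger separations is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a digraph with a root $r$.
A subgraph $F$ of $D$ is a \emph{vertex-flame}, or \emph{flame}, if for each vertex $v\neq r$ the edges of $F$ with head $v$ are the last edges of a set of internally disjoint $(r,v)$-paths in $F$.
Lov\'asz~\cite{lovasz} proved that a finite $D$ has a spanning flame in which every vertex has the same local connectivity from $r$ as in $D$.
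Calvillo-Vives~\cite{calvillo} showed that this flame can be required to contain any given flame.

For infinite digraphs, the preservation of connectivity is expressed as in the infinite Menger theorem of Aharoni and Berger~\cite{AB}.
A spanning subgraph $L$ of $D$ is \emph{large} if it contains all edges leaving $r$ and, for each $v\neq r$, there are internally disjoint $(r,v)$-paths in $L-rv$ together with a choice of one inner vertex from each of them such that the chosen vertices meet all $(r,v)$-paths of $D-rv$.
Jo\'o~\cite{joo} found a large flame in every countable rooted digraph, and Erde, Gollin and Jo\'o~\cite{EGJ} then proved the infinite form of the theorem of Calvillo-Vives.

\begin{restatable}[Erde, Gollin and Jo\'o]{thm}{mainthm}\label{thm:main}
    If $D$ is a countable rooted digraph, then every vertex-flame $F\subseteq D$ is contained in a large vertex-flame $F^*\subseteq D$.
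\end{restatable}

Gut and Jo\'o~\cite{GJ} later used lemmas from~\cite{EGJ} to find large flames in digraphs of size $\aleph_1$.
The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one.
It develops a theory of incompressible vertex sets, which depends on the complete lattice of Erd\H{o}s-Menger separations~\cite{lattice}.
It also imports two criteria for largeness from~\cite{joo}, which depend on the theory of bubbles developed there.

We give a proof that needs none of these.
The only results we quote are the infinite Menger theorem, Pym's linkage theorem and the augmenting path lemma.
The idea is to keep track of fans from the root \emph{up to changing finitely many paths}.
Such a change preserves orthogonality to a separation, by counting, so largeness needs no theory of its own.
If no such change avoids a given edge, then the augmenting path lemma directly supplies a separation, which shows that this edge does no harm to the flame property (Lemma~\ref{lem:essential}).
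This one lemma drives both the initial reduction and the recursive step.

The outline of the argument is inherited.
Passing to a maximal quasi-flame and then treating one vertex at a time with Pym's theorem is the strategy of~\cite{joo} and~\cite{EGJ}.
Our Lemma~\ref{lem:key} is a variant for fans of~\cite[Lemma~2.10]{EGJ}, and from its proof we keep the plan of first meeting certain infinite sets of edges and then meeting the finite ones minimally.
Further sources are indicated where they are used.

Section~\ref{sec:prelims} collects the tools, states our two main lemmas and carries out the reduction to quasi-flames.
Theorem~\ref{thm:main} is derived in Section~\ref{sec:proof}.
The two lemmas are proved in Sections~\ref{sec:essential} and~\ref{sec:key}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}

All digraphs are countable and have the root $r$.
As in~\cite{EGJ}, they have no loops, no parallel edges and no edges with head $r$.
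We identify a spanning subgraph with its edge set, and write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$.
The set of edges of a digraph $G$ with head $v$ is $\ing_G(v)$.
For $I\subseteq\ing_G(v)$ we put $G\upharpoonright_v I:=G-(\ing_G(v)\setminus I)$.
A \emph{sink} is a vertex without outgoing edges.

Paths are finite and directed.
The segments of a path $P$ up to and from a vertex $x$ are $Px$ and $xP$.
For a set $\cP$ of paths, $V^-(\cP)$, $V^+(\cP)$ and $E^+(\cP)$ are the sets of their first vertices, last vertices and last edges.
We call the elements of $V^+(\cP)$ the \emph{terminals} of $\cP$.

A set $S\subseteq V(G)-r$ \emph{separates} a vertex $x$ if it meets every $(r,x)$-path; here $x\in S$ is allowed.
It separates a set if it separates each of its elements.
An \emph{$(r,v)$-separation} is a set that separates $v$ and does not contain $v$.
We often use the following observation.
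\begin{equation}\label{eq:behind}
    \text{If $S$ separates $y$ and some $(x,y)$-path avoids $S-x$, then $S$ separates $x$.}
\end{equation}
We say that $S$ is \emph{orthogonal} to $\cP$, and write $S\perp\cP$, if $S\subseteq V(\cP)-r$ and each path of $\cP$ has exactly one vertex in $S$.

\subsection{Path-systems and fans}

An \emph{$(r,v)$-path-system} is a set of internally disjoint $(r,v)$-paths.
Let $\cG_G(v)$ consist of the sets $E^+(\cP)$, where $\cP$ is an $(r,v)$-path-system in $G$.
It is closed under taking subsets, and $G$ is a flame if and only if $\ing_G(v)\in\cG_G(v)$ for all $v\neq r$.

A \emph{fan} is a set of paths of positive length that start at $r$ and are otherwise disjoint.
A set is \emph{linkable} if it is the set of terminals of a fan.
Clearly,
\begin{equation}\label{eq:before}
    \text{if $\cW$ is a fan and $S=V^+(\cW)$, then $S$ separates no vertex of $V(\cW)\setminus S$.}
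\end{equation}
Let $G^v$ arise from $G-v$ by adding each edge $uv\in\ing_G(v)$ as a new sink, with $u$ as its only in-neighbour.
The $(r,v)$-path-systems in $G$ correspond to the fans in $G^v$ with terminals in $\ing_G(v)$.
In particular, a set $I\subseteq\ing_G(v)$ belongs to $\cG_G(v)$ if and only if it is linkable in $G^v$.

Here are the three results that we quote.

\begin{thm}[Aharoni and Berger~\cite{AB}]\label{thm:menger}
    If $v\neq r$ and $rv\notin E(G)$, then $G$ has an $(r,v)$-path-system and an $(r,v)$-separation orthogonal to it.
\end{thm}

An \emph{$(X,Y)$-path} is a path that meets $X$ exactly in its first vertex and $Y$ exactly in its last.

\begin{thm}[Pym~\cite{pym}]\label{thm:pym}
    For any two sets $\cP$ and $\cQ$ of disjoint $(X,Y)$-paths in a digraph, there is a set $\cR$ of disjoint $(X,Y)$-paths with $V^-(\cR)\supseteq V^-(\cP)$ and $V^+(\cR)\supseteq V^+(\cQ)$.
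\end{thm}

\begin{lem}[Augmenting path lemma]\label{lem:aug}
    Let $\cP$ be a fan in $G$ and let $V^+(\cP)\subseteq X\subseteq V(G)-r$. Then one of the following holds.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item\label{aug:yes} There is a fan $\cQ$ in $G$ such that $\cP\triangle\cQ$ is finite and $V^+(\cQ)=V^+(\cP)+x$ for some $x\in X\setminus V^+(\cP)$.
        \item\label{aug:no} Some $S\perp\cP$ separates $X$ in $G$.
    \end{enumerate}
\end{lem}

This is usually stated for disjoint paths between two sets; see~\cite[Lemmas~3.3.2 and~3.3.3]{diestel}, or~\cite[Section~3.1]{joo} for the statement in infinite digraphs.
To obtain the form above, split $r$ into one source for each outgoing edge, attach a new sink to each vertex of $X$, and replace any new vertex in the separating set by its unique neighbour.

Pym's theorem enters only through the following consequence, as in~\cite{joo,EGJ}.

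\begin{cor}\label{cor:pym}
    Let $S$ be an $(r,v)$-separation of $G$ that is orthogonal to an $(r,v)$-path-system $\cP$ in $G$, and let $I\in\cG_G(v)$.
    Then $G$ has an $(r,v)$-path-system $\cP'$ with $S\perp\cP'$ and $I\subseteq E^+(\cP')$.
\end{cor}

\begin{proof}
    We work in $G^v$. Take a fan $\cQ$ with $V^+(\cQ)=I$, and apply Theorem~\ref{thm:pym} to the segments of the paths of $\cP$ and of $\cQ$ from their last vertices in $S$.
    This gives a set $\cR$ of disjoint $(S,\ing_G(v))$-paths with $V^-(\cR)=S$ and $V^+(\cR)\supseteq I$.
    By~\eqref{eq:behind} and~\eqref{eq:before}, these meet the segments of $\cP$ up to $S$ only in $S$.
    Concatenating yields $\cP'$.
\end{proof}

\subsection{Rerouting}

\begin{definition}
    A \emph{rerouting} of a fan $\cP$ is a fan $\cQ$ such that $V^+(\cQ)=V^+(\cP)$ and $\cP\triangle\cQ$ is finite.
    An edge $e$ is \emph{essential} in $G$ if some fan in $G$ has no rerouting in $G-e$.
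\end{definition}

Being a rerouting is an equivalence relation, and it respects orthogonal separating sets.

\begin{lem}\label{lem:count}
    Let $\cP$ and $\cQ$ be fans in $G$ such that $\cP\triangle\cQ$ is finite and $V^+(\cP)\subseteq V^+(\cQ)$.
    If $S\perp\cP$ separates $V^+(\cQ)$ in $G$, then $V^+(\cP)=V^+(\cQ)$ and $S\perp\cQ$.
\end{lem}

\begin{proof}
    Let $m:=|\cP\setminus\cQ|$.
    Then $|\cQ\setminus\cP|=m+|V^+(\cQ)\setminus V^+(\cP)|$.
    Exactly $m$ vertices of $S$ lie on no path of $\cP\cap\cQ$.
    Each path of $\cQ\setminus\cP$ contains at least one of them, and no two contain the same one.
    Both assertions follow.
\end{proof}

We can now state the two main lemmas.

\begin{restatable}{lem}{essentiallemma}\label{lem:essential}
    If $I\in\cG_G(v)$ and every edge of $C\subseteq\ing_G(v)$ is essential in $G$, then $I\cup C\in\cG_G(v)$.
\end{restatable}

\begin{restatable}{lem}{keylemma}\label{lem:key}
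    Let $A\subseteq\ing_G(v)$ be such that $A\cup J\in\cG_G(v)$ for all finite $J\subseteq\ing_G(v)$, and let $\fR$ be a countable set of fans in $G$.
    Then there is an $I\in\cG_G(v)$ with $A\subseteq I$ such that every fan in $\fR$ has a rerouting in $G\upharpoonright_v I$.
\end{restatable}

\subsection{Quasi-flames}

Let $F\subseteq D$ be a flame.
Following~\cite{EGJ}, we call $Z$ with $F\subseteq Z\subseteq D$ an \emph{$F$-quasi-flame} if, for all $v\neq r$, the set $\cG_Z(v)$ contains each $I\subseteq\ing_Z(v)$ for which $I\setminus F$ is finite.
The flame $F$ is one, and so is the union of any non-empty chain of them.
Hence a maximal one exists by Zorn's Lemma.

\begin{lem}\label{lem:quasi}
    Let $Z$ be a maximal $F$-quasi-flame in $D$, and let $w\neq r$ with $rw\notin E(D)$.
    Then some $(r,w)$-separation of $D$ is orthogonal to an $(r,w)$-path-system in $Z$.
\end{lem}

\begin{proof}
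    We first show that a fan in $D$ with only finitely many edges outside $Z$ has a rerouting in $Z$.
    Let $K$ be a minimal finite set of edges of $D$ such that the fan has a rerouting in $Z\cup K$.
    Then every edge of $K$ is essential in $Z\cup K$.
    If $I\subseteq\ing_{Z\cup K}(v)$ and $I\setminus F$ is finite, then $I\setminus K\in\cG_Z(v)$, and so $I\in\cG_{Z\cup K}(v)$ by Lemma~\ref{lem:essential}.
    Thus $Z\cup K$ is an $F$-quasi-flame, and it equals $Z$ by maximality.

    Now Theorem~\ref{thm:menger} gives an $(r,w)$-path-system $\cP$ in $Z$ and an $(r,w)$-separation $S\perp\cP$ of $Z$.
    Removing the last edge from each path of $\cP$ leaves a fan $\cR$ with $S\perp\cR$, and $S$ separates $X:=V^+(\cR)+w$ in $Z$ by~\eqref{eq:behind}.
    Apply Lemma~\ref{lem:aug} to $\cR$ and $X$ in $D$.
    A fan as in~\ref{aug:yes} would have a rerouting $\cQ$ in $Z$.
    Then $\cR\triangle\cQ$ would be finite and $V^+(\cQ)=X\supsetneq V^+(\cR)$, contrary to Lemma~\ref{lem:count}.
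    So~\ref{aug:no} holds, and it provides an $(r,w)$-separation of $D$ orthogonal to $\cP$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now deduce the theorem, taking Lemmas~\ref{lem:essential} and~\ref{lem:key} for granted.

\mainthm*

\begin{proof}
    Let $V^*:=V(D)-r$.
    Add all edges leaving $r$ to $F$, and then subdivide each of them once, both in $F$ and in $D$.
    We keep the names $F$ and $D$.
    Now $F$ is still a flame, and no edge joins $r$ to $V^*$.
    It suffices to find an $F^*$ with $F\subseteq F^*\subseteq D$ that contains, for each $v\in V^*$, an $(r,v)$-path-system which has $\ing_{F^*}(v)$ as its set of last edges and is orthogonal to an $(r,v)$-separation of $D$.
    Indeed, suppressing the new vertices then gives a flame in the original digraph.
    To see that it is large, discard the subdivided edge $rv$, if there is one, from the path-system and its middle vertex from the separation, and replace every other new vertex in the separation by its out-neighbour.

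    Let $Z$ be a maximal $F$-quasi-flame in $D$.
    For each $w\in V^*$, let $S_w$ be an $(r,w)$-separation of $D$ given by Lemma~\ref{lem:quasi}.
    The properties of $Z$ that we need can be encoded by fans.

    \begin{claim}\label{cl:encode}
        There is a countable set $\fR$ of fans in $Z$ with the following property.
        If $L\subseteq Z$ contains a rerouting of every fan in $\fR$, and $w\in V^*$ satisfies $\ing_L(w)=\ing_Z(w)$, then
        \begin{enumerate}[label=\textup{(\alph*)}]
            \item\label{enc:a} $S_w$ is orthogonal to some $(r,w)$-path-system in $L$;
            \item\label{enc:b} $\ing_F(w)\cup J\in\cG_L(w)$ for every finite $J\subseteq\ing_L(w)$.
        \end{enumerate}
    \end{claim}

    \begin{proof}
        For an $(r,w)$-path-system $\cP$ in $Z$ and $f\in E^+(\cP)$, let $\cP^f$ be the fan obtained by removing all last edges other than $f$.
        In a rerouting of $\cP^f$ in $L$, one path ends at $w$ and the others avoid $w$.
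        Putting the removed edges back therefore gives an $(r,w)$-path-system $\cP'$ in $L$ whose last edges are those of $E^+(\cP)-f$ and exactly one more.

        For~\ref{enc:a}, take $\cP$ with $S_w\perp\cP$.
        If $\cP=\emptyset$, there is nothing to do.
        Otherwise put $\cP^f$ into $\fR$, for an arbitrary $f\in E^+(\cP)$.
        As $S_w$ is orthogonal to $\cP^f$ and separates its terminals, Lemma~\ref{lem:count} shows that $S_w\perp\cP'$.

        For~\ref{enc:b}, consider each of the countably many non-empty sets $I=\ing_F(w)\cup J$ with $J\subseteq\ing_Z(w)$ finite.
        Pick $f\in\ing_Z(w)$, outside $I$ if possible.
        Since $Z$ is an $F$-quasi-flame, it contains a $\cP$ with $E^+(\cP)=I+f$, and we put $\cP^f$ into $\fR$.
        If $f\notin I$, then $I\subseteq E^+(\cP')$.
        If $f\in I$, then $I=\ing_Z(w)$, so the one further last edge of $\cP'$ can only be $f$, and again $I\subseteq E^+(\cP')$.
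    \end{proof}

    Let $v_0,v_1,\dots$ be a finite or infinite enumeration of $V^*$ without repetitions.
    Starting with $L_0:=Z$, we choose $(r,v_n)$-path-systems $\cP_n$ in $L_n$ with $S_{v_n}\perp\cP_n$ and put
    \[
        L_{n+1}:=L_n\upharpoonright_{v_n}E^+(\cP_n).
    \]
    We maintain that $L_n$ contains $F$, the systems $\cP_0,\dots,\cP_{n-1}$, and a rerouting of every fan in $\fR$.

    Suppose that $L_n$ is given.
    No edge with head $v_n$ has been deleted so far, so~\ref{enc:a} and~\ref{enc:b} hold for $L_n$ and $v_n$.
    Let $A$ be the set of edges with head $v_n$ that lie in $F$ or in one of $\cP_0,\dots,\cP_{n-1}$.
    Each $\cP_i$ contributes at most one edge.
    By~\ref{enc:b} we can thus apply Lemma~\ref{lem:key} in $L_n$ to $A$ and one rerouting of each fan in $\fR$.
    We obtain an $I\in\cG_{L_n}(v_n)$ with $A\subseteq I$ such that every fan in $\fR$ has a rerouting in $L_n\upharpoonright_{v_n}I$.
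    By~\ref{enc:a} and Corollary~\ref{cor:pym}, we can choose $\cP_n$ in $L_n$ with $S_{v_n}\perp\cP_n$ and $I\subseteq E^+(\cP_n)$.
    Then $L_{n+1}$ contains $\cP_n$ and $L_n\upharpoonright_{v_n}I$, so it is as required.

    Finally, $F^*:=\bigcap_n L_n$ contains $F$ and all the $\cP_n$, and $\ing_{F^*}(v_n)=E^+(\cP_n)$ for every $n$.
\end{proof}

\section{Essential edges}\label{sec:essential}

We combine fans by an operation familiar from the waves used to prove the infinite Menger theorem~\cite{aharoni,AB}.
Let $\cW$ and $\cQ$ be fans in the same digraph and let $S:=V^+(\cW)$.
For each $Q\in\cQ$ whose last vertex is separated by $S$, let $s$ be the last vertex of $Q$ in $S$, and append $sQ$ to the path of $\cW$ that ends at $s$.
Leave the other paths of $\cW$ as they are, and call the result $\cW\uparrow\cQ$.

\begin{lem}\label{lem:splice}
    The set $\cW\uparrow\cQ$ is a fan.
    Its terminals include every terminal of $\cQ$ that is separated by $V^+(\cW)$, and every terminal of $\cW$ that is not an inner vertex of a path of $\cQ$.
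\end{lem}

\begin{proof}
    The segments $sQ$ are pairwise disjoint.
    Their vertices other than $s$ lie outside $S$ and are separated by $S$, by~\eqref{eq:behind}.
    Hence they do not lie on $\cW$, by~\eqref{eq:before}.
    The second assertion is immediate from the construction.
\end{proof}

Claim~\ref{cl:wave} below takes the place of~\cite[Lemma~4.10]{EGJ}, which is derived there from incompressibility.
The limit at the end of the proof is the usual limit of waves, a form of which also appears in~\cite[Section~5]{EGJ}.

\essentiallemma*

\begin{proof}
    Call a fan $\cW$ in $G^v$ a \emph{wave} if $V^+(\cW)$ separates the set of sinks $\ing_G(v)$.

    \begin{claim}\label{cl:wave}
        Every $e\in C$ is a terminal of some wave.
    \end{claim}

    \begin{proof}
        Let $\cR$ be a fan in $G$ without a rerouting in $G-e$.
        Some $R\in\cR$ uses $e$.
        Apply Lemma~\ref{lem:aug} to $\cR-R$ and $V^+(\cR)$ in $G-e$.
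        Outcome~\ref{aug:yes} would be a rerouting of $\cR$, so some $S\perp\cR-R$ separates $V^+(\cR)$ in $G-e$.
        The path $vR$ avoids both $S$ and $e$.
        Hence $S$ separates $v$ in $G-e$, by~\eqref{eq:behind}.
        The segments of $\cR-R$ up to $S$, together with $Rv$, therefore form a wave in $G^v$ whose set of terminals is $S+e$.
    \end{proof}

    \begin{claim}\label{cl:join}
        If $\cW$ and $\cW'$ are waves, then so is $\cW\uparrow\cW'$.
    \end{claim}

    \begin{proof}
        Let $S$ and $S'$ be their sets of terminals.
        Given a path in $G^v$ from $r$ to $\ing_G(v)$, let $x$ be its last vertex in $S\cup S'$.
        By~\eqref{eq:behind}, both $S$ and $S'$ separate $x$.
        Either $x\in S'$, or $x\in S\setminus V(\cW')$ by~\eqref{eq:before}.
        In both cases $x$ is a terminal of $\cW\uparrow\cW'$ by Lemma~\ref{lem:splice}.
    \end{proof}

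    We may assume that $C\neq\emptyset$.
    Write $C=\{e_k\colon k\in\mathbb{N}\}$, allowing repetitions, and let $\cW'_k$ be a wave with $e_k$ as a terminal.
    Put $\cW_0:=\cW'_0$ and $\cW_{k+1}:=\cW_k\uparrow\cW'_{k+1}$.
    By Claim~\ref{cl:join} and Lemma~\ref{lem:splice}, $\cW_k$ is a wave that has the sinks $e_0,\dots,e_k$ among its terminals.

    Let $\cW$ be the fan of those paths that belong to all but finitely many $\cW_k$.
    Once a path is properly extended, its former last vertex remains an inner vertex forever.
    So a vertex which is a terminal of infinitely many $\cW_k$ is a terminal of $\cW$.
    In particular, $C\subseteq V^+(\cW)$.
    Moreover, a path from $r$ to $\ing_G(v)$ is finite and meets every $V^+(\cW_k)$, so it meets $V^+(\cW)$.
    Thus $\cW$ is a wave.
    If $\cQ$ is a fan in $G^v$ with $V^+(\cQ)=I$, then $I\cup C\subseteq V^+(\cW\uparrow\cQ)$ by Lemma~\ref{lem:splice}.
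\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We need an exchange property of linkable sets.
Properties of this kind are known from the study of infinite gammoids, see~\cite{ALM,carmesin}; compare also~\cite[Lemma~4.3]{EGJ}.

\begin{lem}\label{lem:exchange}
    If $X$ and $Y$ are linkable sets of sinks with $|X\setminus Y|<|Y\setminus X|<\infty$, then $X+y$ is linkable for some $y\in Y\setminus X$.
\end{lem}

\begin{proof}
    We use induction on $|X\setminus Y|$.
    Take fans $\cQ$ and $\cP$ with $V^+(\cQ)=X$ and $V^+(\cP)=Y$, and a path $P\in\cP$ ending at some $y\in Y\setminus X$.
    Apply Lemma~\ref{lem:aug} to $\cP-P$ and $(X\cup Y)-y$.
    In case~\ref{aug:yes}, the set $Y-y+x$ is linkable for some $x\in X\setminus Y$, and we apply the induction hypothesis with this set in place of $Y$.
    In case~\ref{aug:no}, some $S\perp\cP-P$ separates $X$.
    Let $\cW$ consist of $P$ and the segments of $\cP-P$ up to $S$.
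    Then $X+y\subseteq V^+(\cW\uparrow\cQ)$ by Lemma~\ref{lem:splice}.
\end{proof}

\keylemma*

\begin{proof}
    We may discard from $\fR$ every fan that has a rerouting in $G$ avoiding $v$.
    For each remaining $\cR$, every rerouting in $G$ uses exactly one edge of $\ing_G(v)$.
    Let $N_\cR\neq\emptyset$ be the set of edges that occur in this way.
    Then $\cR$ has a rerouting in $G\upharpoonright_v I$ if and only if $I$ meets $N_\cR$.

    \begin{claim}\label{cl:infinite}
        Some $I_0\in\cG_G(v)$ with $A\subseteq I_0$ meets every infinite $N_\cR$.
    \end{claim}

    \begin{proof}
        If no $N_\cR$ is infinite, take $I_0:=A$.
        Otherwise list the infinite ones as $(N_k\colon k\in\mathbb{N})$, allowing repetitions, and write $\ing_G(v)=\{e_k\colon k\in\mathbb{N}\}$.
        We construct fans $\cQ_k$ in $G^v$, with sets of terminals $A_k$, such that $A_0=A$ and
        \begin{itemize}
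            \item $A_{k+1}$ arises from $A_k$ by adding one element of $N_k$;
            \item $\cQ_{k+1}$ contains the set $\cQ'_k$ of those paths of $\cQ_k$ that end in $\{e_0,\dots,e_k\}$.
        \end{itemize}
        Then for each element of $I_0:=\bigcup_k A_k$ the path ending there is eventually constant, and these paths witness $I_0\in\cG_G(v)$.

        The fan $\cQ_0$ exists by assumption.
        Given $\cQ_k$, let $U:=V(\cQ'_k)-r$, a finite set, and pick $J\subseteq N_k\setminus A_k$ with $|J|=|U|+1$.
        The set $X:=A_k\setminus U$ is linkable in $G^v-U$, as witnessed by $\cQ_k\setminus\cQ'_k$.
        By the assumption on $A$, some fan in $G^v$ has $A_k\cup J$ as its set of terminals.
        At most $|U|$ of its paths meet $U$.
        The terminals of the others form a set $Y\subseteq X\cup J$ which is linkable in $G^v-U$ and satisfies
        \[
            |X\setminus Y|+|J\setminus Y|\leq|U|<|J|.
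        \]
        Hence $|X\setminus Y|<|J\cap Y|=|Y\setminus X|$.
        By Lemma~\ref{lem:exchange}, there is a fan in $G^v-U$ whose set of terminals is $X+y$ for some $y\in J$.
        Let $\cQ_{k+1}$ be its union with $\cQ'_k$.
    \end{proof}

    Choose a minimal set $I$ with $I_0\subseteq I\subseteq\ing_G(v)$ that meets every $N_\cR$.
    It exists by Zorn's Lemma, because the sets $N_\cR$ that miss $I_0$ are finite.
    Every fan in $\fR$ has a rerouting in $H:=G\upharpoonright_v I$.
    By minimality, for each $e\in I\setminus I_0$ one of them has no rerouting in $H-e$, so $e$ is essential in $H$.
    Since $I_0\in\cG_H(v)$, Lemma~\ref{lem:essential} gives $I\in\cG_H(v)\subseteq\cG_G(v)$.
\end{proof}

\end{document}
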